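\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cond}[thm]{Condition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cF}{\mathcal{F}}\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}\newcommand{\cL}{\mathcal{L}}\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}\newcommand{\cS}{\mathcal{S}}\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}\newcommand{\cV}{\mathcal{V}}\newcommand{\cX}{\mathcal{X}}
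\newcommand{\cY}{\mathcal{Y}}\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sA}{\mathscr{A}}\newcommand{\sD}{\mathscr{D}}
\newcommand{\sL}{\mathscr{L}}\newcommand{\sR}{\mathscr{R}}
\newcommand{\CP}{\mathfrak{CP}}
\newcommand{\MP}{\mathfrak{M}_{\cP}}
\newcommand{\Ml}{\mathfrak{M}^{\mathrm{l}}_{\cP}}
\newcommand{\Mr}{\mathfrak{M}^{\mathrm{r}}_{\cP}}
\newcommand{\Ext}{\mathrm{Ext}^1}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\osig}{\overline{\sigma}}
\newcommand{\oom}{\overline{\omega}}
\newcommand{\Iinf}{\ensuremath{(\mathrm{I}^{\infty})}}

\begin{document}

\title[Reduction and lifting of cotorsion pairs]{Reduction and lifting of cotorsion pairs along a twin cotorsion pair on a triangulated category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we classify all cotorsion pairs lying between the two members of an arbitrary twin cotorsion pair on a triangulated category. In the concentric case, they correspond to the torsion pairs on an explicit subquotient.

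We then extend Nakaoka's reduction-bijection for the subquotient $\cZ/\cI$. His condition (II) is dropped, his condition (I) is weakened to one which is automatic if the heart is artinian, and $\cZ/\cI$ need not be triangulated. Some hypothesis has to remain: we give a Hom-finite example in which (II) holds and $\cZ/\cI$ is triangulated, but a cotorsion pair on $\cZ/\cI$ has no lift.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Preliminaries}

We fix a triangulated category $\cC$ with shift $[1]$, and write $\Ext(X,Y)=\cC(X,Y[1])$. Subcategories are full, additive and closed under isomorphisms. By a \emph{triangle} $X\to Y\to Z$ we mean a distinguished triangle whose connecting morphism is not displayed. The middle terms of such triangles with $X\in\cX$ and $Z\in\cY$ form $\cX\ast\cY$. The two $\Ext$-orthogonals of $\cX$ are denoted by $\cX^{\perp_1}$ and ${}^{\perp_1}\cX$.

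\begin{dfn}
A \emph{cotorsion pair} $(\cU,\cV)$ consists of subcategories closed under direct summands with $\Ext(\cU,\cV)=0$ and $\cC=\cU\ast\cV[1]$. They form a class $\CP(\cC)$, ordered by inclusion of the first components.

Two cotorsion pairs form a \emph{twin cotorsion pair} (TCP) $\cP=((\cS,\cT),(\cU,\cV))$ if $\cS\subseteq\cU$. We put $\cZ=\cU\cap\cT$ and
\[ \CP_{\cP}=\{(\cA,\cB)\in\CP(\cC)\mid\cS\subseteq\cA\subseteq\cU\}. \]
The TCP is \emph{concentric} if $\cS\cap\cT=\cU\cap\cV$. This subcategory is then denoted by $\cI$.
\end{dfn}

Let $\cP$ be concentric. Nakaoka \cite[Theorem 4.15]{N} showed that $\cZ/\cI$ is pretriangulated, with suspension $\Sigma$. It comes with functors $\osig\colon\cU\to\cZ/\cI$ and $\oom\colon\cT\to\cZ/\cI$, and with a comparison morphism $\mu_X$ for each $X\in\cC$ (see Fact \ref{FactN}). He defined the class of \emph{mutable} cotorsion pairs
\[ \MP=\{(\cA,\cB)\in\CP_{\cP}\mid(\cZ/\cI)(\osig(\cA),\Sigma\oom(\cB))=0\}, \]
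and proved the following. It unifies the reduction of cotorsion pairs of Iyama--Yoshino and Zhou--Zhu (\cite{IY}, \cite{ZZ}) with their gluing along a recollement.

\begin{fact}[{\cite[Corollary 5.11, Theorem 5.17]{N}}]\label{FactMain}
Suppose that a concentric TCP satisfies the following.
\begin{itemize}
\item[(I)] $\mu_X$ is invertible for every $X\in\cT\ast\cU$.
\item[(II)] $\cU\cap(\cS[-1]\ast\cV)=\cS$ and $\cT\cap(\cS\ast\cV[1])=\cV$.
\end{itemize}
Then $\cZ/\cI$ is triangulated, and $\mathbb{R}(\cA,\cB)=(\osig(\cA),\oom(\cB))$ defines a bijection $\MP\to\CP(\cZ/\cI)$, with inverse $\mathbb{I}(\sL,\sR)=(\osig^{-1}(\sL),\oom^{-1}(\sR))$.
\end{fact}

The first assertion has since been made sharp. Iitsuka \cite[Theorem 4.8]{Ii} found a condition (MT4) under which $\cZ/\cI$ is triangulated, and Zhou \cite[Theorem 1.1]{Z} proved that it is also necessary. Our concern is the second assertion, the bijection. Apart from Fact \ref{FactMain}, the closest results known to us require closure under shifts.

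\begin{fact}\label{FactKnown}
Let $\cP$ be a TCP.
\begin{enumerate}
\item (\cite[Theorem 3.6]{AT}, extending \cite{PZ}) If $\cS$ and $\cU$ are closed under $[-1]$, then $\CP_{\cP}$ is isomorphic to the poset of cotorsion pairs on $\cZ$.
\item (\cite[Corollary 3.11]{CL}, extending \cite{AET} and \cite{HRS}) If $\cS$ and $\cU$ are closed under $[1]$, then $\CP_{\cP}$ is isomorphic to the poset of torsion pairs on $\cU\cap\cT[1]$.
\end{enumerate}
\end{fact}

For other TCPs, Chen and Lin \cite[Corollary 3.10]{CL} describe those $(\cA,\cB)\in\CP_{\cP}$ which also satisfy $\cS[1]\subseteq\cA$ and $\cA[1]\subseteq\cU$. Our first result describes the whole of $\CP_{\cP}$, with no hypothesis. Put
\begin{equation}\label{EF}
\cE=\cU\cap(\cT\ast\cT[1]),\qquad\cF=\cT\cap(\cU[-1]\ast\cU).
\end{equation}

\begin{thmA}[Theorems \ref{ThmInterval} and \ref{ThmTors}]
For any TCP, the map $(\cA,\cB)\mapsto(\cA\cap\cE,\cB\cap\cF)$ is an isomorphism from $\CP_{\cP}$ to the poset of cotorsion pairs on $(\cE,\cF)$. For any concentric TCP, $\CP_{\cP}$ is isomorphic to the poset of torsion pairs on $\cE/\cI$.
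\end{thmA}

To define mutation one has to go down to the smaller category $\cZ/\cI$. The class $\MP$ is then replaced by the class of \emph{left mutable} cotorsion pairs
\[ \Ml=\{(\cA,\cB)\in\CP_{\cP}\mid\cA=\cU\cap(\cS[-1]\ast\cA)\}. \]
Under (I)+(II), it coincides with $\MP$ by \cite[Corollary 5.18]{N}.

\begin{thmB}[Proposition \ref{PropEmb}, Theorem \ref{ThmBij}, Corollary \ref{CorTria}]
For any concentric TCP, $(\cA,\cB)\mapsto\osig(\cA)$ embeds $\Ml$ into the poset of torsion classes in $\cZ/\cI$. This embedding is bijective if any one of the following holds.
\begin{itemize}
\item[(a)] Condition {\rm (I)}.
\item[(b)] The heart of $(\cS,\cT)$ is artinian.
\item[(c)] $\cZ\subseteq\cI\ast\cZ[1]$.
\item[(d)] $\cS[-1]\subseteq\cU$.
\end{itemize}
If moreover $\cZ/\cI$ is triangulated, then $\mathbb{R}\colon\Ml\to\CP(\cZ/\cI)$ is bijective.
\end{thmB}

Each of (a)--(d) implies a single condition \Iinf, which is all that we use. In view of \cite{Ii} and \cite{Z}, one would like the bijection to hold as soon as $\cZ/\cI$ is triangulated. This is false, even in its weakest form.

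\begin{thmC}[Theorem \ref{ThmCounter}]
There is a concentric TCP on a Hom-finite Krull--Schmidt triangulated category such that {\rm (II)} holds, $\cZ/\cI$ is triangulated, and some cotorsion pair on $\cZ/\cI$ is not of the form $\mathbb{R}(\cA,\cB)$ for any $(\cA,\cB)\in\CP_{\cP}$.
\end{thmC}

Thus \Iinf\ cannot be omitted. We do not claim that it is necessary for the bijection.

Section \ref{SecReview} collects the facts we quote, and section \ref{SecInterval} proves Theorem A. In section \ref{SecTors} we introduce torsion classes in $\cZ/\cI$. In section \ref{SecLift} we lift them to $\cC$, and define mutation on $\Ml$. Section \ref{SecTypical} compares these results with the known cases, and proves Theorem C.

\section{Review of twin cotorsion pairs}\label{SecReview}

In a cotorsion pair $(\cU,\cV)$ we have $\cU={}^{\perp_1}\cV$ and $\cV=\cU^{\perp_1}$, so both are closed under extensions. Besides the associativity of $\ast$, we use the following forms of the octahedron axiom.

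\begin{rem}\label{RemOct}
\begin{enumerate}
\item Triangles $X\to Y\to Z$ and $Z'\to Z\to W$ yield triangles $X\to P\to Z'$ and $P\to Y\to W$. The composite $W[-1]\to P\to Z'$ is the connecting morphism of $Z'\to Z\to W$.
\item Triangles $X\to Y\to Z$ and $X'\to Y'\to Z$ yield triangles $X\to P\to Y'$ and $X'\to P\to Y$. The first one splits if $Y'\to Z$ factors through $Y\to Z$.
\item Triangles $X\to Y\to Z$ and $X\to Y'\to Z'$ yield triangles $Y\to P\to Z'$ and $Y'\to P\to Z$. The composite $Y'\to P\to Z'$ is the given morphism.
\end{enumerate}
\end{rem}

We write $\underline{f}$ for the image in $\cC/\cI$ of a morphism $f$. Subcategories of $\cC/\cI$ closed under direct summands are identified with those of $\cC$ which contain $\cI$.

\begin{fact}\label{FactN}
Let $\cP$ be concentric.
\begin{enumerate}
\item (\cite[Definition 3.10]{N}) Triangles $X\to T\to S$ with $T\in\cT$, $S\in\cS$ define a left adjoint $\sigma_{\cT}\colon X\mapsto T$ of the inclusion $\cT/\cI\hookrightarrow\cC/\cI$. It restricts to a left adjoint $\sigma$ of $\cZ/\cI\hookrightarrow\cU/\cI$. Dually, triangles $V\to U\to X$ define right adjoints $\omega_{\cU}\colon\cC/\cI\to\cU/\cI$ and $\omega\colon\cT/\cI\to\cZ/\cI$. We take $\sigma$ and $\omega$ to be the identity on $\cZ/\cI$. Their composites with the residue functors are $\osig$ and $\oom$.
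\item (\cite[Lemma 3.11]{N}) A triangle $U\to U'\to S$ with $U\in\cU$ and $S\in\cS$ gives $\sigma(U)\cong\sigma(U')$.
\item (\cite[Proposition 3.13, Remark 5.3]{N}) There is a canonical morphism $\mu_X\colon\sigma\omega_{\cU}(X)\to\omega\sigma_{\cT}(X)$. It is invertible if $X\in\cU$.
\item (\cite[Lemma 4.11]{N}) A triangle $U_1\overset{g}{\to}U_2\to U_3$ with terms in $\cU$ gives a distinguished right triangle $\sigma(U_1)\overset{\sigma(\underline{g})}{\longrightarrow}\sigma(U_2)\to\sigma(U_3)\to\Sigma\sigma(U_1)$.
\item (\cite[Lemma 4.8]{N}) For any $g\colon X\to Y$ in $\cZ$, there is a triangle $X\to Y\oplus I\to U$ with $I\in\cI$ and $U\in\cU$, whose component $X\to Y$ is $g$. Hence the third term of any distinguished right triangle on $\underline{g}$ is isomorphic to $\sigma(U)$. Dually, there is a triangle $T\to X\oplus I'\to Y$ with $I'\in\cI$ and $T\in\cT$, whose component $X\to Y$ is $g$.
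\end{enumerate}
\end{fact}

\begin{fact}[\cite{N1}, \cite{AN}; see {\cite[Fact 2.1]{N}}]\label{FactHeart}
Let $\cP$ be concentric, and put $\cC^+=\cI\ast\cT[1]$ and $\cC^-=\cS[-1]\ast\cI$. The \emph{heart} $\sA_{(\cS,\cT)}=(\cC^+\cap\cC^-)/\cI$ is abelian. The inclusion of $\cC^+/\cI$ into $\cC/\cI$ has a left adjoint $\tau^+$, which preserves $\cC^-$. That of $\cC^-/\cI$ has a right adjoint $\tau^-$, which preserves $\cC^+$. The functor $H_{(\cS,\cT)}=\tau^-\tau^+\colon\cC\to\sA_{(\cS,\cT)}$ is cohomological and kills $\cT$.
\end{fact}

\begin{rem}\label{RemFaithful}
For $X\in\cC^-$ and $Y\in\cC^+$, the two adjunctions show that $H=H_{(\cS,\cT)}$ induces an isomorphism $(\cC/\cI)(X,Y)\cong\sA_{(\cS,\cT)}(H(X),H(Y))$. In particular, a morphism from $\cS[-1]$ to $\cT[1]$ which is killed by $H$ factors through $\cI$.
\end{rem}

\section{Intermediate cotorsion pairs}\label{SecInterval}

\subsection{Arbitrary twin cotorsion pair}
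Here $\cP$ is any TCP, and $\cE,\cF$ are as in (\ref{EF}).

\begin{dfn}
A \emph{cotorsion pair on $(\cE,\cF)$} is a pair $(\cL,\cR)$ of subcategories with
\[ \cL=\cE\cap{}^{\perp_1}\cR,\qquad\cR=\cF\cap\cL^{\perp_1},\qquad\cE\subseteq\cL\ast\cR[1]. \]
\end{dfn}

The object $E$ in the next lemma is the reflection $\tau^+(U)$ of \cite{AN}.

\begin{lem}\label{LemE}
For any $U\in\cU$, there is $E\in\cE$ with the following properties.
\begin{enumerate}
\item For each triangle $R\to L\to E$ with $R\in\cT$, there is a triangle $R\to P\to U$ such that $\Ext(P,T)\cong\Ext(L,T)$ for all $T\in\cT$.
\item $\Ext(U,T)\cong\Ext(E,T)$ for all $T\in\cT$.
\end{enumerate}
\end{lem}
\begin{proof}
Take triangles $T_0\to S_0\overset{u}{\to}U$ and $S[-1]\overset{s_0}{\to}S_0\to T_1$ with $S_0,S\in\cS$ and $T_0,T_1\in\cT$. Let $E$ be the cone of $us_0$. Then $E\in\cU\ast\cS\subseteq\cU$, and the octahedron axiom gives a triangle $T_1\to E\to T_0[1]$. Hence $E\in\cE$.

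(1) Remark \ref{RemOct} (1) gives triangles $R\to P\overset{p}{\to}U$ and $S[-1]\overset{s}{\to}P\to L$ with $ps=us_0$. Since $\Ext(S_0,R)=0$, we have $u=pq$ for some $q\colon S_0\to P$. Then $s-qs_0$ factors through $R$, and it vanishes because $\cC(S[-1],R)=0$. So $s$ factors through $S_0$. As $\Ext(S_0,T)=0$, the last map of the exact sequence
\[ 0=\Ext(S,T)\to\Ext(L,T)\to\Ext(P,T)\to\Ext(S[-1],T) \]
is zero.

(2) Apply (1) with $R=0$ and $L=E$.
\end{proof}

\begin{thm}\label{ThmInterval}
For any TCP $\cP$, the maps
\[ (\cA,\cB)\mapsto(\cA\cap\cE,\ \cB\cap\cF),\qquad(\cL,\cR)\mapsto(\cU\cap{}^{\perp_1}\cR,\ \cT\cap\cL^{\perp_1}) \]
are mutually inverse isomorphisms between $\CP_{\cP}$ and the poset of cotorsion pairs on $(\cE,\cF)$.
\end{thm}
\begin{proof}
Let $(\cA,\cB)\in\CP_{\cP}$, and put $\cL=\cA\cap\cE$, $\cR=\cB\cap\cF$. For $E\in\cE$, take a triangle $B\to A\to E$ with $A\in\cA$, $B\in\cB$. Then $A\in\cT\ast\cT\ast\cT[1]=\cT\ast\cT[1]$ and $B\in\cU[-1]\ast\cU$, so that $A\in\cL$ and $B\in\cR$. This shows $\cE\subseteq\cL\ast\cR[1]$. If $\Ext(E,\cR)=0$, the triangle splits and $E\in\cA$. Hence $\cL=\cE\cap{}^{\perp_1}\cR$. Dually, $\cF\subseteq\cL[-1]\ast\cR$ and $\cR=\cF\cap\cL^{\perp_1}$.

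Conversely, let $(\cL,\cR)$ be a cotorsion pair on $(\cE,\cF)$, and put $\cA=\cU\cap{}^{\perp_1}\cR$, $\cB=\cT\cap\cL^{\perp_1}$. These are closed under extensions and direct summands, and contain $\cS$ and $\cV$ respectively. Let $U\in\cU$, and take $E$ as in Lemma \ref{LemE}.

If $U\in\cA$, then Lemma \ref{LemE} (2) shows first that $E\in\cL$, and then that $\Ext(U,\cB)=0$. Thus $\Ext(\cA,\cB)=0$.

For arbitrary $U$, take a triangle $R\to L\to E$ with $L\in\cL$, $R\in\cR$. Lemma \ref{LemE} (1) gives a triangle $R\to P\to U$ with $\Ext(P,\cV)=0$ and $\Ext(P,\cR)=0$, that is, with $P\in\cA$. Hence $\cU\subseteq\cA\ast\cB[1]$, and
\[ \cC=\cU\ast\cV[1]\subseteq\cA\ast\cB[1]\ast\cB[1]=\cA\ast\cB[1]. \]
So $(\cA,\cB)\in\CP_{\cP}$. By definition, it restricts to $(\cL,\cR)$.

Finally, if we start from $(\cA,\cB)\in\CP_{\cP}$ and apply both maps, we obtain a cotorsion pair $(\cA',\cB')$ with $\cA\subseteq\cA'$ and $\cB\subseteq\cB'$. This forces $(\cA',\cB')=(\cA,\cB)$. Both maps clearly preserve the order.
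\end{proof}

\begin{rem}\label{RemSym}
The proof shows that every cotorsion pair on $(\cE,\cF)$ also satisfies $\cF\subseteq\cL[-1]\ast\cR$. The notion is therefore self-dual.
\end{rem}

\subsection{Concentric case}
Now let $\cP$ be concentric. In a triangle $T'\to S\to T$ with $T,T'\in\cT$ and $S\in\cS$, we have $S\in\cI$. Thus $\cT\subseteq\cI\ast\cT[1]$. This and its dual give
\[ \cE=\cU\cap(\cI\ast\cT[1]),\qquad\cF=\cT\cap(\cU[-1]\ast\cI). \]
Call $F\to I\to E$ a \emph{linking triangle} if $F\in\cT$, $I\in\cI$ and $E\in\cU$. Then $\cF$ and $\cE$ consist exactly of the first and the third terms of linking triangles. Since $\Ext(\cI,F)=0$, every morphism from $\cI$ to $E$ factors through $I$. Together with $\Ext(\cU,I)=0$, this gives
\begin{equation}\label{Link}
\Ext(U,F)\cong(\cC/\cI)(U,E)\qquad(U\in\cU).
\end{equation}

\begin{dfn}
A triangle $E_1\to E_2\to E_3$ with terms in $\cE$ is \emph{$\cI$-epic} if every morphism from $\cI$ to $E_3$ lifts to $E_2$. A \emph{conflation} in $\cE/\cI$ is a sequence isomorphic to the image of an $\cI$-epic triangle.

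A \emph{torsion pair} $(\cL,\cY)$ on $\cE/\cI$ is a pair of subcategories such that $\cY$ is the right Hom-orthogonal of $\cL$, $\cL$ is the left Hom-orthogonal of $\cY$, and every object $E$ admits a conflation $L\to E\to Y$ with $L\in\cL$, $Y\in\cY$.
\end{dfn}

\begin{thm}\label{ThmTors}
For any concentric TCP, $\CP_{\cP}$ is isomorphic to the poset of torsion pairs on $\cE/\cI$. The torsion pair attached to $(\cA,\cB)$ has first component $(\cA\cap\cE)/\cI$.
\end{thm}
\begin{proof}
By (\ref{Link}), mutually $\Ext$-orthogonal pairs $(\cL,\cR)$ on $(\cE,\cF)$ correspond bijectively to mutually Hom-orthogonal pairs $(\cL,\cY)$ on $\cE/\cI$. For any linking triangle $F\to I\to E$, we have $F\in\cR$ if and only if $E\in\cY$. By Theorem \ref{ThmInterval}, it suffices to show that $E\in\cE$ belongs to $\cL\ast\cR[1]$ if and only if it admits a conflation $L\to E\to Y$ with $L\in\cL$, $Y\in\cY$.

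Given a triangle $R\to L\to E$, take a linking triangle $R\to I\to Y$. Remark \ref{RemOct} (3) gives triangles $L\to P\to Y$ and $I\to P\to E$. The latter splits, so $P\cong E\oplus I$. The former is $\cI$-epic, since $I\to Y$ factors through $P$.

Conversely, let $L\to E'\to Y$ be an $\cI$-epic triangle with $E'\cong E$ in $\cE/\cI$. Take a linking triangle $R\to I\to Y$. Remark \ref{RemOct} (2) gives a triangle $R\to L\oplus I\to E'$. There is a section $E\to E'\oplus I_2$ with $I_2\in\cI$ which is invertible in $\cC/\cI$. Its complement $I_1$ vanishes in $\cC/\cI$, hence lies in $\cI$. We obtain a triangle
\[ R\to L\oplus I\oplus I_2\to E\oplus I_1. \]
Since $\Ext(I_1,R)=0$, it is the direct sum of $0\to I_1\to I_1$ and a triangle $R\to L'\to E$. Now $L'$ lies in $\cT\ast\cE\subseteq\cT\ast\cT[1]$, and it is a summand of an object of $\cL$. Hence $L'\in\cL$.
\end{proof}

\section{Torsion classes in $\cZ/\cI$}\label{SecTors}

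Since $\Sigma$ need not be invertible, we first need a substitute for cotorsion pairs on $\cZ/\cI$. For right triangulated categories, see \cite[Chapter II]{BR}.

\begin{dfn}\label{DefTors}
Let $\sD$ be a right triangulated category, and let $\sL\subseteq\sD$ be closed under direct summands. A morphism $f\colon X\to X'$ is \emph{$\sL$-tight} if the following holds: whenever
\begin{equation}\label{RightTri}
X\overset{g}{\longrightarrow}Y\longrightarrow L\overset{\delta}{\longrightarrow}\Sigma X\qquad(L\in\sL)
\end{equation}
is a distinguished right triangle and $f$ factors through $g$, the morphism $g$ is a section. We call $\sL$ a \emph{torsion class} if it satisfies the following.
\begin{itemize}
\item[(i)] In (\ref{RightTri}), $X\in\sL$ implies $Y\in\sL$.
\item[(ii)] Every object has an $\sL$-tight right $\sL$-approximation.
\end{itemize}
\end{dfn}

This agrees with the usual notions. Part (1) below is the argument of Wakamatsu's lemma, as in \cite[Proposition 2.3]{IY}.

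\begin{prop}\label{PropUsual}
\begin{enumerate}
\item Under {\rm (i)}, right minimal right $\sL$-approximations are $\sL$-tight. So if $\sD$ is Krull--Schmidt, torsion classes are the contravariantly finite subcategories closed under direct summands which satisfy {\rm (i)}.
\item If $\sD$ is triangulated, then $f$ is $\sL$-tight if and only if $\sD(L,\Sigma f)$ is injective for all $L\in\sL$. Torsion classes are exactly the first components of cotorsion pairs.
\item If $\sD$ is abelian, $\Sigma=0$, and the right triangles are the right exact sequences, then torsion classes are the usual ones.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $f$ be such an approximation, and let $f=f'g$ in (\ref{RightTri}). Since $Y\in\sL$, we have $f'=fh$ for some $h$. Then $f=fhg$, so $hg$ is invertible.

(2) In (\ref{RightTri}), $f$ factors through $g$ if and only if $\Sigma f\circ\delta=0$, and $g$ is a section if and only if $\delta=0$. This proves the first claim. Consequently, a morphism with source in $\sL$ is a tight approximation if and only if its cone receives no nonzero morphism from $\sL$. The second claim follows.

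(3) Here (i) says that $\sL$ is closed under quotients and extensions. The image of an approximation is then the largest subobject in $\sL$. Conversely, the inclusion of a torsion subobject is a right minimal approximation.
\end{proof}

Let $\cP$ be concentric for the rest of this section.

\begin{lem}\label{LemDict}
Let $\sL\subseteq\cZ/\cI$ be closed under direct summands, and put $\cA=\osig^{-1}(\sL)$.
\begin{enumerate}
\item If $\cA$ is closed under extensions, then $\sL$ satisfies Definition \ref{DefTors} {\rm (i)}.
\item Let $f\colon Z\to Z'$ be a morphism in $\cZ$. Then $\underline{f}$ is $\sL$-tight if and only if $\Ext(A,f)$ is injective for all $A\in\cA$.
\item Let $T\to L\overset{f}{\to}Z$ be a triangle with $T\in\cT$, $L\in\sL$ and $Z\in\cZ$. Then $\Ext(\cA,T)=0$ if and only if $\underline{f}$ is an $\sL$-tight right $\sL$-approximation.
\end{enumerate}
\end{lem}
\begin{proof}
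(1) Given (\ref{RightTri}), Fact \ref{FactN} (5) provides a triangle $X\to Y\oplus I\to U$ with $U\in\cA$. If $X\in\sL$, then $Y\oplus I\in\cA$, and hence $Y\in\sL$.

(2) Consider triangles
\begin{equation}\label{ZYA}
Z\overset{g}{\longrightarrow}Y\longrightarrow A\qquad(A\in\cA),
\end{equation}
in which necessarily $Y\in\cU$. The injectivity in question says that, in each of them, $\id_Z$ factors through $g$ whenever $f$ does.

Since $\Ext(A,\cI)=0$, every morphism from $Z$ to $\cI$ factors through $g$. So a morphism $h\colon Z\to Z''$ in $\cZ$ factors through $g$ if and only if $\underline{h}$ factors through $\underline{g}$. By adjunction, this happens if and only if $\underline{h}$ factors through $\sigma(\underline{g})\colon Z\to\sigma(Y)$. By Fact \ref{FactN} (4) and (5), the morphisms $\sigma(\underline{g})$ arising from (\ref{ZYA}) are, up to isomorphism of their targets, exactly the first morphisms of the right triangles (\ref{RightTri}) with $X=Z$. Taking $h=f$ and $h=\id_Z$ gives the claim.

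(3) For $A\in\cA$, we have an exact sequence
\[ \cC(A,L)\to\cC(A,Z)\to\Ext(A,T)\to\Ext(A,L)\to\Ext(A,Z). \]
By (2), the last map is injective for all $A$ if and only if $\underline{f}$ is tight. Every morphism $A\to Z$ factors through $\sigma(A)\in\sL$, since $\Ext(\cS,Z)=0$. Every morphism from $\cI$ to $Z$ factors through $f$, since $\Ext(\cI,T)=0$. Hence the first map is surjective for all $A$ if and only if $\underline{f}$ is a right $\sL$-approximation.
\end{proof}

\begin{prop}\label{PropEmb}
Let $\cP$ be any concentric TCP, and let $(\cA,\cB)\in\CP_{\cP}$.
\begin{enumerate}
\item $\osig(\cA)=(\cA\cap\cZ)/\cI$ and $\oom(\cB)=(\cB\cap\cZ)/\cI$.
\item $(\cA,\cB)$ is left mutable if and only if $\cA=\osig^{-1}(\osig(\cA))$.
\item $(\cA,\cB)\mapsto\osig(\cA)$ is an embedding of $\Ml$ into the poset of torsion classes in $\cZ/\cI$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) This follows from $\cA\ast\cS\subseteq\cA$ and its dual.

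(2) Let $U\in\cU$. If $\sigma(U)\in\cA$, then $U\in\cS[-1]\ast\cA$ by the definition of $\sigma$. The converse holds by Fact \ref{FactN} (2). Thus $\osig^{-1}(\osig(\cA))=\cU\cap(\cS[-1]\ast\cA)$.

(3) By (2), it remains to show that $\sL=\osig(\cA)$ is a torsion class. Condition (i) follows from Lemma \ref{LemDict} (1). For $Z\in\cZ$, take a triangle $B\to A\to Z$ with $A\in\cA$, $B\in\cB$. Then $A\in\cT\ast\cT=\cT$, so $A\in\sL$. By Lemma \ref{LemDict} (3), $A\to Z$ is a tight approximation.
\end{proof}

\section{Condition for lifting}\label{SecLift}

Throughout this section, $\cP$ is concentric.

\subsection{Condition \Iinf}
We will lift a torsion class by applying two approximations alternately. A similar iteration of truncations is used in \cite{BPP} to study extension closures of aisles. Condition (I) stops our iteration after one step, but it is enough that it stops eventually.

\begin{cond}\label{CondInf}
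A \emph{tower} is a sequence of triangles
\[ T_n\to X_n\to U_n,\qquad V_n\to U_{n+1}\to X_n\qquad(n\ge0) \]
with $U_n\in\cU$, $V_n\in\cV$, $X_n\in\cS[-1]\ast\cZ$ and $T_n\in\cT\cap(\cZ[-1]\ast\cZ)$. We consider the following condition.
\begin{itemize}
\item[\Iinf] In every tower, $\mu_{X_n}$ is invertible for at least one $n$.
\end{itemize}
\end{cond}

\begin{prop}\label{PropSuff}
Each of the following implies \Iinf.
\begin{itemize}
\item[(a)] Condition {\rm (I)}.
\item[(b)] $H_{(\cS,\cT)}(U)$ is an artinian object of $\sA_{(\cS,\cT)}$ for every $U\in\cU$.
\item[(c)] $\cZ\subseteq\cI\ast\cZ[1]$.
\item[(d)] $\cS[-1]\subseteq\cU$.
\end{itemize}
\end{prop}
\begin{proof}
Take a tower. Case (a) is clear, since $X_0\in\cT\ast\cU$. In the other cases we find $n$ with $X_n\in\cU$, which suffices by Fact \ref{FactN} (3).

(b) Put $H=H_{(\cS,\cT)}$. Since $H(T_n)=H(V_n)=0$, the tower gives a chain of monomorphisms
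\[ \cdots\hookrightarrow H(X_1)\hookrightarrow H(U_1)\hookrightarrow H(X_0)\hookrightarrow H(U_0). \]
Hence $H(U_{n+1})\to H(X_n)$ is invertible for some $n$. The connecting morphism $v\colon X_n\to V_n[1]$ then satisfies $H(v)=0$. Take a triangle $S[-1]\overset{s}{\to}X_n\to Z$ with $S\in\cS$, $Z\in\cZ$. By Remark \ref{RemFaithful}, $vs$ factors through $\cI$. Since $\cC(\cU,V_n[1])=0$, we get $vs=0$. So $v$ factors through $Z$, and $v=0$ for the same reason. Thus $X_n$ is a direct summand of $U_{n+1}$.

(c) Take triangles $T_0\to Z'\to Z$ and $Z''\to I\to Z$ with $Z,Z',Z''\in\cZ$ and $I\in\cI$. Remark \ref{RemOct} (2) and $\Ext(I,T_0)=0$ give a triangle $Z''\to T_0\oplus I\to Z'$. Hence $T_0\in\cU$, and $X_0\in\cU$.

(d) We have $X_0\in\cS[-1]\ast\cZ\subseteq\cU$.
\end{proof}

\subsection{Reduction-bijection and mutation}

\begin{thm}\label{ThmBij}
Let $\cP$ be a concentric TCP satisfying \Iinf. Then $(\cA,\cB)\mapsto\osig(\cA)$ is an isomorphism from $\Ml$ to the poset of torsion classes in $\cZ/\cI$. Its inverse sends $\sL$ to $(\osig^{-1}(\sL),\ \osig^{-1}(\sL)^{\perp_1})$.
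\end{thm}
\begin{proof}
Let $\sL$ be a torsion class, and put $\cA=\osig^{-1}(\sL)$, $\cB=\cA^{\perp_1}$. Both are closed under direct summands. We have $\cS\subseteq\cA\subseteq\cU$, $\osig(\cA)=\sL$ and $\cV\subseteq\cB$, and $\cB$ is closed under extensions. By Proposition \ref{PropEmb}, we only have to prove $\cC=\cA\ast\cB[1]$. Since $\cC=\cU\ast\cV[1]$, it suffices to prove $\cU\subseteq\cA\ast\cB[1]$.

Starting from any $U_0\in\cU$, we build a tower. Given $U_n$, take a triangle $U_n\to Z_n\to S_n$ with $Z_n\in\cZ$, $S_n\in\cS$, and choose a tight right $\sL$-approximation of $Z_n$. By Fact \ref{FactN} (5), after adding an object of $\cI$ to its source, it is represented by the second morphism of a triangle
\[ T_n\to L_n\to Z_n\qquad(T_n\in\cT,\ L_n\in\sL). \]
Lemma \ref{LemDict} (3) shows $T_n\in\cB$. Remark \ref{RemOct} (1) gives triangles
\[ T_n\to X_n\to U_n,\qquad X_n\to L_n\to S_n. \]
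Finally, take a triangle $V_n\to U_{n+1}\to X_n$ with $U_{n+1}\in\cU$, $V_n\in\cV$. This defines a tower.

We have $U_n\in X_n\ast\cB[1]$ and $X_n\in U_{n+1}\ast\cB[1]$. By induction, $U_0\in U_{n+1}\ast\cB[1]$ for every $n$. By \Iinf, some $\mu_{X_n}$ is invertible. For this $n$,
\[ \sigma(U_{n+1})\cong\sigma\omega_{\cU}(X_n)\cong\omega\sigma_{\cT}(X_n)\cong\omega(L_n)=L_n \]
in $\cZ/\cI$. Hence $U_{n+1}\in\cA$, and $U_0\in\cA\ast\cB[1]$.
\end{proof}

\begin{cor}\label{CorTria}
Suppose that $\cZ/\cI$ is triangulated. Then $\Ml\subseteq\MP$, and $\mathbb{R}\colon\Ml\to\CP(\cZ/\cI)$ is well defined and injective. If \Iinf\ holds, it is bijective. The left mutable lift of $(\sL,\sR)$ is the greatest element of $\CP_{\cP}$ which reduces to $(\sL,\sR)$.
\end{cor}
\begin{proof}
Let $(\cA,\cB)\in\Ml$ and $\sL=\osig(\cA)$. By Lemma \ref{LemDict} (2), an object $Z\in\cZ$ lies in $\cB$ if and only if $Z\to0$ is $\sL$-tight. By Proposition \ref{PropUsual} (2), this means $(\cZ/\cI)(\sL,\Sigma Z)=0$. So $\mathbb{R}(\cA,\cB)$ is the cotorsion pair whose first component is the torsion class $\sL$. The claims on $\mathbb{R}$ now follow from Proposition \ref{PropEmb} and Theorem \ref{ThmBij}. Any other lift $(\cA',\cB')$ satisfies $\cA'\subseteq\osig^{-1}(\sL)=\cA$.
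\end{proof}

\begin{dfn}
If $\cZ/\cI$ is triangulated and \Iinf\ holds, we define \emph{mutation} on $\Ml$ to be the $\mathbb{Z}$-action $\mathbb{R}^{-1}\circ\Sigma^n\circ\mathbb{R}$ $(n\in\mathbb{Z})$.
\end{dfn}

Under (I)+(II) we have $\Ml=\MP$, so this is the mutation of \cite[Definition 5.20]{N}.

\begin{rem}\label{RemDual}
Dual statements hold for the class $\Mr$ of $(\cA,\cB)\in\CP_{\cP}$ with $\cB=\cT\cap(\cB\ast\cV[1])$. For instance, if $\cZ/\cI$ is triangulated and the heart of $(\cU,\cV)$ is noetherian, then $\mathbb{R}\colon\Mr\to\CP(\cZ/\cI)$ is bijective. The second component of the lift of $(\sL,\sR)$ is $\oom^{-1}(\sR)$.
\end{rem}

\section{Typical cases and a counterexample}\label{SecTypical}

\subsection{Typical cases}

\begin{ex}
If $\cS$ and $\cU$ are closed under $[-1]$, then $\cE=\cF=\cZ$. By Remark \ref{RemSym}, Theorem \ref{ThmInterval} is then Fact \ref{FactKnown} (1). If they are closed under $[1]$, then $\cI=0$ and $\cE=\cU\cap\cT[1]$, and Theorem \ref{ThmTors} is Fact \ref{FactKnown} (2).
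\end{ex}

\begin{ex}
Let $(\cC^{\le0},\cC^{\ge0})$ be a $t$-structure with nonzero heart $\sA$, and put $\cS=\cC^{\le-2}$, $\cU=\cC^{\le0}$. Then $\cZ=\sA$, $\sigma=H^0$ and $\Sigma=0$. Condition (II) fails, but Proposition \ref{PropSuff} (d) applies. Theorem \ref{ThmBij} becomes the bijection between torsion classes in $\sA$ and aisles $\cA$ with $\cC^{\le-1}\subseteq\cA\subseteq\cC^{\le0}$. Thus Theorem \ref{ThmBij} contains the tilting of \cite{HRS}, in addition to Iyama--Yoshino reduction and gluing.
\end{ex}

\begin{ex}
Let $\cI$ be functorially finite, closed under direct summands, and rigid, i.e.\ $\Ext(\cI,\cI)=0$. Put $\cP=((\cI,\cI^{\perp_1}),({}^{\perp_1}\cI,\cI))$. Since $\cC=\cI\ast\cT[1]$, we have $\cE={}^{\perp_1}\cI$. By Theorem \ref{ThmTors}, the cotorsion pairs with $\cI\subseteq\cA\cap\cB$ correspond to the torsion pairs on ${}^{\perp_1}\cI/\cI$. This is \cite[Theorem 3.5]{ZZ} without its assumption $\cI^{\perp_1}={}^{\perp_1}\cI$.

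If $\cC$ is Hom-finite over a field and $\cI=\mathrm{add}\,M$, then the heart $(\cI[-1]\ast\cI)/\cI$ is equivalent to $\mathrm{mod}\,\mathrm{End}(M)$ by \cite[Proposition 6.2]{IY}. So Theorem \ref{ThmBij} applies to every rigid object $M$.
\end{ex}

\subsection{A twin cotorsion pair on a square}
Let $k$ be a field, and let $\cG$ be a $k$-linear abelian category with enough projectives and of finite global dimension. Put $\cC=D^b(\Rep(Q,\cG))$, where $Q$ is the following quiver \emph{without relations}.
\[ \xymatrix{1\ar[r]^a\ar[d]_c&2\ar[d]^b\\3\ar[r]_d&4} \]
An object $X$ has components $X_1,\dots,X_4\in D^b(\cG)$. The cone of each arrow is a triangle functor $\cC\to D^b(\cG)$. We write $Y\le n$ or $Y\ge n$ if the cohomology of a complex $Y$ is concentrated in these degrees.

Put $\cC_0=D^b(\Rep(3\to4,\cG))$. The representations with $Y_4=0$, and those with $d$ monic, form a torsion pair in $\Rep(3\to4,\cG)$. Its tilt (\cite[Proposition I.2.1]{HRS}) is the cotorsion pair on $\cC_0$ given by
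\[ \cS_0=\{Y\mid Y_3\le0,\ Y_4\le-1\},\qquad\cV_0=\{Y\mid Y\ge1,\ H^1(d)\text{ is monic}\}. \]
It satisfies $\cS_0[1]\subseteq\cS_0$ and $\cS_0\cap\cV_0=0$.

Let $i,j\colon\cC_0\to\cC$ be induced by the exact functors
\[ iY=(0,0,Y_3,Y_4),\qquad jY=(Y_3,0,Y_3,Y_4)\ \text{ with }c=\id. \]
The restriction $rX=(X_3\to X_4)$ is right adjoint to $i$. On representations, $j$ has the left adjoint $X\mapsto(X_3\to\mathrm{Coker}\,b)$. Since $b$ is monic on projective representations, the derived left adjoint is $\pi X=(X_3\to\Cone(b))$. The unit $\id\to ri$ and the counit $\pi j\to\id$ are invertible, so $i$ and $j$ are fully faithful. Also $\pi i\cong\id\cong rj$. Put
\[ \cS=i\cS_0,\qquad\cT=r^{-1}(\cV_0),\qquad\cU=\pi^{-1}(\cS_0),\qquad\cV=j\cV_0. \]

\begin{prop}\label{PropSquare}
$\cP=((\cS,\cT),(\cU,\cV))$ is a concentric TCP with $\cI=0$, and it satisfies {\rm (II)}. The category $\cZ$ is triangulated, and restriction gives a triangle equivalence $\rho\colon\cZ\to D^b(\Rep(1\to2,\cG))$.
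\end{prop}
\begin{proof}
Adjunction gives $\Ext(\cS,\cT)=0$. For $X\in\cC$, take a triangle $Y\to rX\to Y'[1]$ with $Y\in\cS_0$, $Y'\in\cV_0$. Then $r$ sends the cone of $iY\to X$ to $Y'[1]$. Hence $(\cS,\cT)$ is a cotorsion pair, and dually so is $(\cU,\cV)$. The isomorphisms above give
\[ \cU\cap i\cC_0=\cS,\qquad\cT\cap j\cC_0=\cV,\qquad\cS\cap\cT=0=\cU\cap\cV. \]
So $\cP$ is a concentric TCP.

Since $\cU[1]\subseteq\cU$, we have $\cC(\cU,\cV)=0$. An object of $\cU\cap(\cS[-1]\ast\cV)$ is therefore a summand of an object of $\cS[-1]$, and so it lies in $\cU\cap i\cC_0=\cS$. The other half of (II) is dual.

From the definitions,
\[ \cZ=\{X\mid X_3=0,\ X_4\ge1,\ \Cone(b)\le-1\}. \]
The restriction $\rho$ is defined on all of $\cC$. Its right adjoint $e$ is extension by zero, and each $X'\in\cC$ admits a triangle $irX'\to X'\to e\rho X'$. If $X'\in\cZ$, then $X'_3=0$ gives $irX'\cong jrX'\in\cV$. As $\cC(\cU,\cV)=\cC(\cU,\cV[1])=0$, it follows that $\rho$ is fully faithful on $\cZ$. It is dense, because $(W_1\to W_2)$ is the restriction of $(W_1,W_2,0,\tau_{\ge1}W_2)\in\cZ$, where $b$ is the truncation map.

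Finally, $\rho(\cS)=0$, so $\rho$ inverts the units $U\to\sigma(U)$. For $\cI=0$ we have $\Sigma X=\sigma(X[1])$, and the standard right triangles of \cite[Definition 4.5]{N} are obtained by applying $\sigma$ to triangles $X\to X'\to U\to X[1]$ with $X,X'\in\cZ$ and $U\in\cU$. Hence $\rho\Sigma\cong[1]\rho$, and $\rho$ sends right triangles to distinguished triangles. In particular $\Sigma$ is an equivalence.
\end{proof}

In $D^b(\Rep(1\to2,\cG))$, the functor $M\mapsto(M\overset{\id}{\to}M)$ is left adjoint to $W\mapsto W_1$. Each $W$ admits a triangle $(W_1\overset{\id}{\to}W_1)\to W\to(0\to\Cone(a))$. Through $\rho$, we thus obtain a cotorsion pair on $\cZ$,
\[ \sL=\{X\in\cZ\mid\Cone(a)=0\},\qquad\sR=\{X\in\cZ\mid X_1=0\}. \]
The functor $\Cone(a)$ kills $\cS$. The functor $\Cone(c)$ kills $\cV$, and it equals $X_1[1]$ on $\cZ$. Therefore
\begin{equation}\label{Preimages}
\osig^{-1}(\sL)=\{X\in\cU\mid\Cone(a)=0\},\qquad\oom^{-1}(\sR)=\{X\in\cT\mid\Cone(c)=0\}.
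\end{equation}

Let $M=(M_s,M_t;\beta,\gamma)$ be a \emph{Kronecker representation} in $\cG$, that is, a pair of morphisms $\beta,\gamma\colon M_s\to M_t$. We define $E(M)=(M_s,M_s,M_s,M_t)$, with $a=c=\id$, $b=\beta$ and $d=\gamma$, and place it in degree $0$.

\begin{ex}\label{ExFinite}
Let $\cG=\mathrm{mod}\,k$. Both hearts are equivalent to $\cS_0[-1]\cap\cV_0[1]$. This has finite length, since the exact functor $Y\mapsto H^0(Y_4)\oplus H^0(\Cone(d))$ kills none of its nonzero objects. By Corollary \ref{CorTria} and Remark \ref{RemDual}, both $\Ml$ and $\Mr$ are in bijection with $\CP(\cZ)$.

However, $E=E(k,k;1,1)$ satisfies $E\in\osig^{-1}(\sL)$ and $E[-1]\in\oom^{-1}(\sR)$, while $\Ext(E,E[-1])\ne0$. Thus $\mathbb{I}(\sL,\sR)$ is not a cotorsion pair, the left and right mutable lifts of $(\sL,\sR)$ differ, and $\mathbb{R}$ is not injective on $\MP$. By Fact \ref{FactMain}, (I) fails.

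So Corollary \ref{CorTria} is strictly more general than Fact \ref{FactMain}, even under (II). The example also shows that the passage from $\MP$ to $\Ml$ cannot be avoided.
\end{ex}

\subsection{A cotorsion pair with no lift}

\begin{lem}\label{LemSub}
Suppose that $(\sL,\sR)=\mathbb{R}(\cA,\cB)$ for some $(\cA,\cB)\in\CP_{\cP}$. Then every Kronecker representation $M$ in $\cG$ has a subrepresentation $K$ such that $\beta$ is epic on $K$ and $\gamma$ is monic on $M/K$.
\end{lem}
\begin{proof}
Take a triangle $A\to E(M)\to Y$ with $A\in\cA$, $Y\in\cB[1]$. By (\ref{Preimages}), $a$ is a quasi-isomorphism on $A$, and $c$ is one on $Y$. Both are invertible on $E(M)$, so both are quasi-isomorphisms on $A$ and on $Y$.

Since $A\in\cU$, we have $A_3\le0$ and $\Cone(b)\le-1$. It follows that $A\le0$ and that $b$ is epic on $H^0(A)$. Since $Y\in\cT[1]$, we have $Y_3,Y_4\ge0$, hence $Y\ge0$, and $d$ is monic on $H^0(Y)$. The cohomology sequence is thus a short exact sequence
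\[ 0\to H^0(A)\to E(M)\to H^0(Y)\to0. \]
As $a$ and $c$ are invertible on $H^0(A)$, this subobject equals $E(K)$ for a subrepresentation $K\subseteq M$. It has the required properties.
\end{proof}

Now let $k$ be algebraically closed, and let $\mathrm{mod}\,\Lambda$ be the category of finite-dimensional Kronecker representations over $k$. Let $\cG$ be the category of finitely presented $k$-linear functors $\mathrm{mod}\,\Lambda\to\mathrm{mod}\,k$. By \cite{Au}, $\cG$ is abelian, evaluation at each module is exact, and every $G\in\cG$ has a projective resolution
\begin{equation}\label{Res}
0\to\Hom(N'',-)\to\Hom(N',-)\to\Hom(N,-)\to G\to0.
\end{equation}
In particular, $\cC$ is Hom-finite. It is idempotent complete by \cite{BS}, hence Krull--Schmidt.

\begin{thm}\label{ThmCounter}
For this $\cG$, the concentric TCP $\cP$ satisfies {\rm (II)} and $\cZ/\cI$ is triangulated, but no $(\cA,\cB)\in\CP_{\cP}$ satisfies $\mathbb{R}(\cA,\cB)=(\sL,\sR)$.
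\end{thm}
\begin{proof}
By Proposition \ref{PropSquare}, only the last assertion needs proof. Let $J_n$ be the nilpotent Jordan block of size $n$, and consider the regular modules
\[ F_n=(k^n,k^n;\id,J_n),\qquad F'_n=(k^n,k^n;J_n,\id). \]
We claim that, for each $G\in\cG$,
\begin{equation}\label{Bounded}
\dim G(F_n)-\dim G(F'_n)\quad\text{is bounded as }n\to\infty.
\end{equation}
By (\ref{Res}), we may assume $G=\Hom(N,-)$ with $N$ indecomposable. We use the classification of Kronecker modules (\cite[VIII.7]{ARS}). If $N$ is preprojective, it has no extensions with regular modules. Both dimensions are then given by the Euler form, and they agree. If $N$ is preinjective, both are $0$. If $N$ is regular, both are at most $\dim N$, since the tubes are uniserial and mutually orthogonal. This proves (\ref{Bounded}).

The functors $M_s\colon N\mapsto N_s$ and $M_t\colon N\mapsto N_t$ are representable. They form a Kronecker representation $M$ in $\cG$ with $M(N)=N$ for all $N$. Suppose that $(\sL,\sR)$ has a lift, and take $K\subseteq M$ as in Lemma \ref{LemSub}.

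Evaluate at $F_n$. Since $\beta=\id$ is surjective on $K(F_n)$, we have $K_s(F_n)=K_t(F_n)$. The nilpotent map $J_n$ is injective on $k^n/K_s(F_n)$, so $K_s(F_n)=k^n$.

Evaluate at $F'_n$. Since $\gamma=\id$ and $\beta=J_n$, we have $K_s(F'_n)\subseteq K_t(F'_n)=J_nK_s(F'_n)$. So $K_s(F'_n)=0$.

Hence $\dim K_s(F_n)-\dim K_s(F'_n)=n$. This contradicts (\ref{Bounded}) for $G=K_s$.
\end{proof}

\end{document}
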